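\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\eqdef}{\triangleq}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\win}[1]{\langle #1\rangle}
\newcommand{\hB}{\widehat{\ul B}}
\newcommand{\hY}{\widehat{\ul Y}}

\title{Coordination via Coded Actions:\\ A Short Proof by Backward Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two agents act repeatedly in the presence of an i.i.d.\ state. The first knows
the entire state sequence. The second only receives noisy and strictly causal
observations, through a channel that may depend on the state and on both
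actions. Larrousse, Lasaulce, and Bloch gave information constraints for the
joint empirical distributions that such agents can produce. We prove their
result by a short and self-contained argument. The first agent samples the
actions of both agents from the target distribution, from the last block to the
first, and the second agent recovers its own actions, from the first block to
the last, with the same sampling rule. The separate source and channel codes of
earlier proofs disappear, together with their rates, bins, and typical sets.
The analysis consists of one elementary integral and the law of large numbers,
and it also covers equality in the information constraint.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider two agents who share a payoff function $w$ and who receive, after $N$
stages, the average
\begin{equation}
\frac1N\sum_{n=1}^N w(S_n,A_n,B_n),
\end{equation}
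where $S_n$ is a random state, $A_n$ is the action of Agent 1, and $B_n$ is the
action of Agent 2. The states are independent and identically distributed
(i.i.d.), and only Agent 1 knows them in advance. Whatever Agent 2 learns about
future states must come from a noisy signal $Y_n$, revealed after stage $n$,
which Agent 1 can influence only through its action. The average payoff is a
linear function of the empirical distribution of the triples $(S_n,A_n,B_n)$,
so the problem is to decide which empirical distributions are attainable for
large $N$.

The main result of Larrousse, Lasaulce, and Bloch~\cite[Theorems 4 and 5,
Corollary 12]{LLB} addresses this question. When Agent 2 also observes the past
states, the condition $I(S;B)\le I(A;Y|S,B)$ is necessary, and its strict form
is sufficient. When Agent 2 never observes the states, it is sufficient that
$I(S;B)<I(U;Y,B)-I(U;S,B)$ for some auxiliary variable $U$. Most of the work
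lies in the last statement. We prove all three statements in their full
generality, without appealing to any coding theorem.

\subsection{Related work}

Gossner, Hern\'andez, and Neyman~\cite{GHN} solved the problem under perfect
monitoring. Cuff and Zhao~\cite{CZ} recast it as empirical
coordination~\cite{CPC} and gave a short proof of that noiseless case by
covering and binning. For noisy observations, the proof in~\cite{LLB} compresses
the next block of states into an index and sends this index during the current
block with a Gel'fand--Pinsker code~\cite{GP}. It involves four rates, three
typicality parameters, five families of error events, and six lemmas, and it
relies on the covering, packing, and conditional typicality lemmas.
Le~Treust~\cite{LT} uses the same concatenation for channels that depend on the
action of Agent 1 alone, and treats equality in the constraint by a separate
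argument. Larrousse, Lasaulce, and Wigger~\cite{LLW} show that the non-strict
constraint involving $U$ is also necessary, and refer to~\cite{LLB} for
sufficiency. All the achievability proofs that we know for noisy observations
follow this two-code pattern.

Our ingredients come from other problems. The sampling rule and
Lemma~\ref{lem:race} are the finite case of the Poisson matching lemma of Li and
Anantharam~\cite{LA}; the formula behind its proof also appears in~\cite{MJ}.
Within one block, our scheme merges the constructions of~\cite{LA} for channels
with state and for joint source-channel coding. Encoding blocks backward so that
other nodes can decode them forward is a feature of the distributed
decode--forward scheme of Lim, Kim, and Kim~\cite{LKK}, and the resulting entropy
balance is that of bits-back coding~\cite{FH}. Our first block signals with
Shannon strategies~\cite{Shannon}. To our knowledge, these ideas have not
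previously been combined for coordination via actions.

\subsection{Contributions}

The proof simplifies the earlier ones in three respects.
\begin{itemize}
\item \emph{There is no source code.} The word conveyed during a block is the
next action word of Agent 2 itself, and it is drawn by the very operation that
encodes the following block. Hence there is no index and no rate to choose, and
each block has a single error event.
\item \emph{There is no typicality analysis.} After the first block, the play
planned by Agent 1 is exactly i.i.d.\ with the target distribution. The
probability of departing from the plan in a block is bounded through one
likelihood ratio, whose exponent gives the information constraint.
\item \emph{One estimate covers every block.} It applies to the first block,
where the agents are not yet coordinated. Because the later blocks have
decreasing lengths, it also applies when the constraint holds with equality.
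\end{itemize}
For completeness we include the converse. It is the entropy count of~\cite{CZ}
with a noise term added, and we claim no novelty for it.

\section{Problem statement}
\label{sec:problem}

Table~\ref{tab:notation} collects the notation. All alphabets are finite, and
conditional distributions given events of probability zero are chosen
arbitrarily.

\begin{table}[h]
\caption{Notation.}
\label{tab:notation}
\centering
{\normalsize
\begin{tabular}{|c|l|}
\hline
\textbf{Symbol} & \textbf{Meaning}\\
\hline
$S$, $A$, $B$ & State and actions of Agents 1 and 2 ($X_0$, $X_1$, $X_2$ in~\cite{LLB})\\
$\mc S$, $\mc A$, $\mc B$, $\mc Y$, $\mc U$ & Alphabets of $S$, $A$, $B$, $Y$, $U$\\
$S^n$ & The sequence $(S_1,\dots,S_n)$\\
$\ul s$, $\ul S_k$ & A word over $\mc S$, and the word of states in block $k$\\
$Q(\ul b,\ul u|\ul s)$, $Q(\ul b)$, etc. & The products $\prod_i Q(b_i,u_i|s_i)$, $\prod_i Q(b_i)$, etc.\\
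$H_Q$, $I_Q$ & Entropy and mutual information under $Q$\\
\hline
\end{tabular}}
\end{table}

The states $S_1,\dots,S_N$ are i.i.d.\ with distribution $\rho$. Given the whole
state sequence, the actions up to stage $n$, and the earlier signals, $Y_n$ has
distribution $\Gamma(\cdot|S_n,A_n,B_n)$. We may therefore write
\begin{equation}
\label{eq:noise}
Y_n=f(S_n,A_n,B_n,\xi_n),
\end{equation}
where the noise variables $\xi_n$ are i.i.d.\ and independent of the states.
Following~\cite{LLB}, strategies are deterministic maps of one of two forms:
\begin{align}
\text{case I:}&\qquad A_n=\sigma_n(S^N),\qquad B_n=\tau_n(S^{n-1},Y^{n-1});\\
\text{case II:}&\qquad A_n=\sigma_n(S^N),\qquad B_n=\tau_n(Y^{n-1}).
\end{align}

\begin{definition}[Empirical coordination~\cite{CPC,LLB}]
Let $\mathrm T_N(s,a,b)\eqdef\frac1N\sum_{n=1}^N\ind{(S_n,A_n,B_n)=(s,a,b)}$ be
the type of the play. A distribution $\ol Q$ on $\mc S\times\mc A\times\mc B$ is
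\emph{achievable} if strategies can be chosen for every $N$ so that
$\Vert\mathrm T_N-\ol Q\Vert_1\to0$ in probability.
\end{definition}

\begin{remark}
\label{rem:random}
Let $d_N$ be the minimum of $\mathbb E\Vert\mathrm T_N-\ol Q\Vert_1$ over
strategies for $N$ stages. Since the norm is at most $2$, $\ol Q$ is achievable
if and only if $d_N\to0$. To bound $d_N$ from above, we may let the agents use
shared or private random variables that are independent of the states and the
noise. Indeed, some realization of these variables does at least as well as the
average, and fixing it gives deterministic strategies.
\end{remark}

\section{Information constraints on empirical coordination}
\label{sec:constraints}

Theorem~\ref{thm:converse}, Theorem~\ref{thm:main}, and
Corollary~\ref{cor:caseI} below correspond, in this order, to Theorem 4,
Theorem 5, and Corollary 12 of~\cite{LLB}. In the last two, the strict
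inequalities of~\cite{LLB} are relaxed to non-strict ones.

\subsection{A necessary condition}

\begin{thm}
\label{thm:converse}
If $\ol Q$ is achievable in case I or in case II, then its $S$-marginal is
$\rho$, and $Q(s,a,b,y)\eqdef\ol Q(s,a,b)\Gamma(y|s,a,b)$ satisfies
\begin{equation}
\label{eq:IC-I}
I_Q(S;B)\le I_Q(A;Y|S,B).
\end{equation}
\end{thm}

\begin{IEEEproof}
The average $Q^{(N)}$ of the distributions of $(S_n,A_n,B_n,Y_n)$,
$1\le n\le N$, equals $\mathbb E[\mathrm T_N]\,\Gamma$. It has $S$-marginal
$\rho$ and converges to $Q$. In both cases $A_n$ is a function of $S^N$ and
$B_n$ is a function of $(S^{n-1},Y^{n-1})$. Expanding $H(S^N,Y^N)$ in two orders
therefore gives
\begin{align*}
H(S^N)+\sum_{n=1}^N H(Y_n|S_n,A_n,B_n)
=\sum_{n=1}^N H(S_n,Y_n|S^{n-1},Y^{n-1})
\le\sum_{n=1}^N H(S_n,Y_n|B_n).
\end{align*}
For fixed $\Gamma$, the entropy $H(Y|S,A,B)$ is linear in the joint
distribution, while $H(S,Y|B)$ is concave. Thus
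$H(S)+H(Y|S,A,B)\le H(S|B)+H(Y|S,B)$ holds under $Q^{(N)}$, and by continuity
under $Q$. This is~\eqref{eq:IC-I}.
\end{IEEEproof}

\subsection{Sufficient conditions}

\begin{thm}
\label{thm:main}
Let $\ol Q$ have $S$-marginal $\rho$. Suppose that, for some finite alphabet
$\mc U$ and some conditional distribution $\mathrm P(u|s,a,b)$, the distribution
$Q(s,a,b,u,y)\eqdef\ol Q(s,a,b)\,\mathrm P(u|s,a,b)\,\Gamma(y|s,a,b)$ satisfies
\begin{equation}
\label{eq:IC-II}
I_Q(S;B)\le I_Q(U;Y,B)-I_Q(U;S,B).
\end{equation}
Then $\ol Q$ is achievable in case II.
\end{thm}

Both agents will sample by the following rule. Attach to each element $z$ of a
finite set an independent exponential random variable $C(z)$ of mean $1$, called
its \emph{clock}. For a distribution $p$ on this set, let
\begin{equation}
\label{eq:rule}
\win p\eqdef\mathop{\arg\min}_{z:\,p(z)>0}\ \frac{C(z)}{p(z)},
\end{equation}
with ties broken in a fixed order. The few lines that prove the next lemma are
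given in the Appendix.

\begin{lem}[Li and Anantharam~\cite{LA}]
\label{lem:race}
The element $\win p$ has distribution $p$. If $q$ is another distribution,
sampled with the same clocks, and $p(z)q(z)>0$, then
\begin{equation}
\mathrm P\big(\win q\ne z\,\big|\,\win p=z\big)\le\frac{p(z)}{q(z)}.
\end{equation}
\end{lem}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
If $I_Q(S;B)=0$, the agents share an i.i.d.\ sequence $B^N$ drawn from $\ol Q(b)$,
and Agent 1 draws $A_n$ from $\ol Q(\cdot|S_n,B_n)$. The play is i.i.d.\ with
distribution $\ol Q$, and Remark~\ref{rem:random} applies. We now assume
$I_Q(S;B)>0$, so that $H_Q(B)>0$. Adding $H_Q(B|S)$ to both sides
of~\eqref{eq:IC-II} puts it in the form
\begin{equation}
\label{eq:balance}
H_Q(B)\le G(Q)\eqdef H_Q(B,U|S)-H_Q(U|B,Y).
\end{equation}

\emph{Distribution for the first block.} There exist $s^*,b^*,a_0,a_1$ with
$\rho(s^*)>0$ and $\Gamma(\cdot|s^*,a_0,b^*)\ne\Gamma(\cdot|s^*,a_1,b^*)$.
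Otherwise $U-(S,B)-Y$ would be a Markov chain under $Q$, and the right side
of~\eqref{eq:IC-II} could not be positive. Define a distribution $Q_0$ of
$(S,A,B,U,Y)$ as follows: $S\sim\rho$; $U$ is an independent fair bit; $B=b^*$;
$A=a_U$ if $S=s^*$ and $A=a_0$ otherwise; and $Y$ is drawn from $\Gamma$. The
two values of $U$ give different distributions of $Y$, so
$G(Q_0)=I_{Q_0}(U;Y)>0$. For $k\ge1$, set $Q_k\eqdef Q$.\smallskip

\emph{Block lengths.} Fix $\epsilon\in(0,1)$ and set $\lambda_0\eqdef\epsilon$.
Write $1-\epsilon$ as a sum of numbers $\lambda_1>\dots>\lambda_K>0$, so small
that $\lambda_1H_Q(B)<\epsilon\,G(Q_0)$; for instance, take $\lambda_k$
proportional to $K+1-k$ with $K$ large. By this choice and~\eqref{eq:balance},
\begin{equation}
\label{eq:margin}
\lambda_{k+1}H_Q(B)<\lambda_k\,G(Q_k)\qquad\text{for }0\le k<K.
\end{equation}
Cut the $N$ stages into consecutive blocks $0,\dots,K$. Block $k\ge1$ has length
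$n_k\eqdef\lfloor\lambda_kN\rfloor$, and block $0$ takes the remaining $n_0$
stages. Set $n_{K+1}\eqdef0$. We keep $\epsilon$, $K$, and the $\lambda_k$ fixed
as $N\to\infty$.\smallskip

\emph{Clock generation.} For each block $k$, the agents share fresh independent
clocks, one for every triple $(\ul b,\ul u,\ul b')$ in which
$\ul b\in\mc B^{n_k}$, $\ul b'\in\mc B^{n_{k+1}}$, and $\ul u$ is a word of
length $n_k$ over the alphabet of $U$ under $Q_k$. We write $\win\cdot_k$ for
the rule~\eqref{eq:rule} with these clocks. Table~\ref{tab:scheme} shows how the
two agents use it.

\begin{table}[h]
\caption{The two uses of the clocks of block $k$.}
\label{tab:scheme}
\centering
{\normalsize
\begin{tabular}{c|cccc}
 & Order of blocks & Holds fixed & Samples & With weights\\
\hline
Agent 1 & backward & $\ul b'$ & $(\ul b,\ul u)$ & $Q_k(\ul b,\ul u|\ul s)$\\
Agent 2 & forward & $\ul b$ & $(\ul u,\ul b')$ & $Q_k(\ul u|\ul b,\ul y)\,Q(\ul b')$\\
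\hline
\end{tabular}}
\end{table}

\emph{Backward sampling at Agent 1.} Before play begins, Agent 1 lets
$\ul B_{K+1}$ be the empty word and, for $k=K,K-1,\dots,0$, defines $\ul B_k$
and $\ul U_k$ by
\begin{equation}
\label{eq:p}
(\ul B_k,\ul U_k,\ul B_{k+1})=\win{p_k}_k,\qquad
p_k(\ul b,\ul u,\ul b')\eqdef Q_k(\ul b,\ul u|\ul S_k)\,\ind{\ul b'=\ul B_{k+1}}.
\end{equation}
In block $k$ it plays a word $\ul A_k$ drawn from
$Q_k(\cdot|\ul S_k,\ul B_k,\ul U_k)$ with fresh private randomness. The word
$\ul B_k$ is what it plans for Agent 2 to play.\smallskip

\emph{Forward sampling at Agent 2.} Agent 2 starts from
$\hB_0\eqdef(b^*,\dots,b^*)$, which equals $\ul B_0$. In block $k$ it plays
$\hB_k$ and observes a word $\hY_k$. If $k<K$, it then takes $\hB_{k+1}$ to be
the third component of $\win{\widehat q_k}_k$, where
\begin{equation}
\label{eq:q}
\widehat q_k(\ul b,\ul u,\ul b')\eqdef
\ind{\ul b=\hB_k}\,Q_k(\ul u|\hB_k,\hY_k)\,Q(\ul b').
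\end{equation}
These strategies respect the observation structure of case II.\smallskip

\emph{Distribution of the plan.} Let $\ul Y_k$ be the word that~\eqref{eq:noise}
produces from $(\ul S_k,\ul A_k,\ul B_k)$ and the noise of block $k$. It is what
Agent 2 would observe by following the plan. The tuple
$V_k\eqdef(\ul S_k,\ul A_k,\ul B_k,\ul U_k,\ul Y_k)$ is a function of the states,
clocks, private randomness, and noise of blocks $k,\dots,K$ only. Hence,
conditionally on $V_{k+1},\dots,V_K$, the word $\ul S_k$ is still i.i.d.\ with
distribution $\rho$; the pair $(\ul B_k,\ul U_k)$ is then drawn from
$Q_k(\cdot,\cdot|\ul S_k)$, by Lemma~\ref{lem:race}; and $\ul A_k$ and $\ul Y_k$
follow their conditional distributions under $Q_k$. Therefore
\begin{equation}
\label{eq:iid}
V_0,\dots,V_K\text{ are independent, and $V_k$ consists of $n_k$ i.i.d.\ draws from $Q_k$.}
\end{equation}

\emph{Probability of leaving the plan.} For $0\le k<K$, define $q_k$
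by~\eqref{eq:q} with $(\ul B_k,\ul Y_k)$ in place of $(\hB_k,\hY_k)$, and let
$E_k\eqdef\{\win{q_k}_k\ne\win{p_k}_k\}$. If $\hB_k=\ul B_k$, then
$\hY_k=\ul Y_k$ and $\widehat q_k=q_k$, so that $\hB_{k+1}=\ul B_{k+1}$ unless
$E_k$ occurs. By induction, the play coincides with the plan outside
$\bigcup_kE_k$.

To bound $\mathrm P(E_k)$, condition on $(\ul S_k,\ul B_{k+1})$. This fixes $p_k$
and does not change the distribution of the clocks of block $k$. Once
$\win{p_k}_k$ is also given, $\ul Y_k$ depends only on the private randomness
and the noise of block $k$. Conditioning further on $\ul Y_k$ thus fixes $q_k$
and reveals nothing more about the clocks. Lemma~\ref{lem:race}, with
$z=(\ul B_k,\ul U_k,\ul B_{k+1})$, now gives
\begin{equation}
\label{eq:ratio}
\mathrm P(E_k)\le\mathbb E\big[\min\{1,L_k\}\big],\qquad
L_k\eqdef\frac{Q_k(\ul B_k,\ul U_k|\ul S_k)}{Q_k(\ul U_k|\ul B_k,\ul Y_k)\,Q(\ul B_{k+1})}.
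\end{equation}
By~\eqref{eq:iid}, each of the three factors in $L_k$ is a product of i.i.d.\
terms that are almost surely positive. The weak law of large numbers yields
\begin{equation}
\frac1N\log L_k\ \longrightarrow\ \lambda_{k+1}H_Q(B)-\lambda_k\,G(Q_k)
\qquad\text{in probability}.
\end{equation}
This limit is negative by~\eqref{eq:margin}, so $\mathrm P(E_k)\to0$.\smallskip

\emph{Type of the play.} Let $\mathrm T'$ be the type of the planned triples
$(S,A,B)$ in blocks $1,\dots,K$, which are i.i.d.\ with distribution $\ol Q$
by~\eqref{eq:iid}. By Remark~\ref{rem:random},
\begin{equation}
d_N\le2\sum_{k=0}^{K-1}\mathrm P(E_k)+\frac{2n_0}{N}
+\mathbb E\Vert\mathrm T'-\ol Q\Vert_1\ \longrightarrow\ 2\epsilon.
\end{equation}
Since $d_N$ does not depend on $\epsilon$, it follows that $d_N\to0$.
\end{IEEEproof}

It may seem surprising that Agent 2 recovers an uncompressed word, of entropy
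$H_Q(B)$ per symbol, when~\eqref{eq:IC-II} only guarantees a communication rate
of $I_Q(S;B)$. The missing $H_Q(B|S)$ is supplied by the word $\ul B_k$, which
Agent 2 already knows. Agent 1 has that much freedom in choosing $\ul B_k$ given
$\ul S_k$, and in~\eqref{eq:p} it uses this freedom to describe $\ul B_{k+1}$.
This is why $\ul B_{k+1}$ must be sampled before $\ul B_k$, and why no
compression step is needed.

\begin{cor}
\label{cor:caseI}
A distribution $\ol Q$ is achievable in case I if and only if its $S$-marginal
is $\rho$ and $Q(s,a,b,y)\eqdef\ol Q(s,a,b)\Gamma(y|s,a,b)$
satisfies~\eqref{eq:IC-I}.
\end{cor}

\begin{IEEEproof}
Necessity is Theorem~\ref{thm:converse}. For sufficiency we use the reduction
of~\cite{LLB}: case I is case II for the channel whose output is $(S,Y)$. For
that channel and $U=A$, the right side of~\eqref{eq:IC-II} is
$I_Q(A;S,Y,B)-I_Q(A;S,B)=I_Q(A;Y|S,B)$.
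\end{IEEEproof}

\section{Conclusion}

Written as $H(B)+H(U|B,Y)\le H(B,U|S)$, the information constraint
of~\cite{LLB} says that the uncertainty of Agent 2 at the end of a block must
not exceed the freedom of Agent 1 in planning that block. Backward sampling
makes the two sides appear as the exponents of the single
ratio~\eqref{eq:ratio}, so the constraint need not be split into a compression
condition and a transmission condition. Like the random codes of~\cite{LLB},
the construction only establishes existence: it uses exponentially many clocks
and does not provide efficient strategies.

\appendix[Proof of Lemma~\ref{lem:race}]

Fix $z$ with $p(z)q(z)>0$ and let
$m(z')\eqdef\max\{p(z')/p(z),\,q(z')/q(z)\}$, so that $m(z)=1$. Up to an event
of probability zero, $\win p=\win q=z$ holds exactly when $C(z')>m(z')\,C(z)$
for all $z'\ne z$. Integrating over the value $t$ of $C(z)$ gives
\begin{equation}
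\mathrm P\big(\win p=\win q=z\big)
=\int_0^\infty e^{-t}\prod_{z'\ne z}e^{-t\,m(z')}\,\mathrm dt
=\frac1{\sum_{z'}m(z')}.
\end{equation}
For $q=p$ the right side is $p(z)$, which proves the first claim. In general,
$\sum_{z'}m(z')\le1/p(z)+1/q(z)$, and therefore
\begin{equation}
\mathrm P\big(\win q=z\,\big|\,\win p=z\big)
\ge\frac1{1+p(z)/q(z)}\ge1-\frac{p(z)}{q(z)}.
\end{equation}

\end{document}
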